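\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype,cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathbb T^3}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\budget}{\mathfrak E}
\newcommand{\ul}{{\rm ul}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\Div}{div}
\title{Global strong solutions and relaxation for the three-dimensional quantum
Navier--Stokes--Poisson system with large data and an arbitrary doping profile}
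\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional quantum Navier--Stokes--Poisson system with
matched viscous and quantum coefficients and pressure $\rho^\gamma$,
$1\le\gamma\le3$. For a constant background charge, Huang and Zhou obtained
global strong solutions with large data. We allow any uniformly locally square
integrable doping profile $b$ whose means over large cubes have a positive
lower bound. The profile may be large, discontinuous and of variable sign, and
it need not have a limit at infinity. There is a unique equilibrium, and on
$\T$ and $\R^3$ every $H^3\times H^2$ perturbation with positive density and
finite energy generates a global strong solution. Its density stays between two
positive constants for all time, and it converges to equilibrium. On $\T$ the
convergence is exponential. On $\R^3$ it is exponential, uniformly on bounded
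sets of data, if and only if no limit of translates of $b$ is constant along a
direction. For constant $b$ on $\R^3$ we prove decay at the rate of the heat
flow. In that case we also remove the condition $\rho_0-b\in\dot H^{-1}$ from
the existence theorem, and weaken it to $\dot H^{-1/2}$ for the uniform density
bounds. The main step is a rigidity lemma: a flow with bounded energy and small
strain is close to the equilibrium density at some time, however near to vacuum
it may be at other times.
\end{abstract}

\section{Introduction}\label{sec:intro}

The charge carriers in a semiconductor or a crystal move through a fixed
background of ions, the doping profile. This profile is far from constant: it
jumps across junctions and oscillates along a lattice. The density at rest is
then inhomogeneous, and a current cannot cross it without being strained. We ask
whether a viscous quantum fluid in such a background stays away from vacuum and
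concentration after a large disturbance, and whether it returns to equilibrium.
Theorems~\ref{thm:periodic} and~\ref{thm:cauchy} answer both questions
affirmatively.

Let $\Omega$ be $\T=\R^3/\mathbb Z^3$ or $\R^3$. Given $\ell>0$ and a doping
profile $b=b(x)$, we consider
\begin{align}
 \rho_t+\Div(\rho u)&=0,\label{eq:mass}\\
 (\rho u)_t+\Div(\rho u\otimes u)+\nabla P(\rho)
 &=\Div(2\rho Du+\rho\nabla^2\log\rho)-\rho\nabla V,\label{eq:momentum}\\
 -\ell^2\Delta V&=\rho-b.\label{eq:poisson}
\end{align}
Here $P(z)=z^\gamma$ with $1\le\gamma\le3$, $Du$ is the symmetric part of
$\nabla u$, and $(\Div(p\otimes q))_i=\partial_j(p_iq_j)$. See \cite{BM} for
a derivation of the viscous quantum model.

Without the electric field, large strong solutions in three dimensions were
constructed by Huang, Meng and Zhang on the torus for $\gamma<7/3$ \cite{HMZ},
and by Huang, Gu and Lei in the whole space for $\gamma<8/3$ \cite{HGL}. Huang
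and Meng reached $\gamma<11/4$ on the torus \cite{HM}, and Li, L\"u and Zhou
treated bounded domains for $\gamma<3$ \cite{LLZ}. Gu, Huang and Lei allowed
vacuum at infinity \cite{GHL}.

The closest result is that of Huang and Zhou \cite{HZ}. For constant $b>0$ and
$1\le\gamma\le3$ they proved global existence for
\eqref{eq:mass}--\eqref{eq:poisson}, with time-uniform upper and lower density
bounds, and exponential convergence on $\T$. On $\R^3$ they assume
$\rho_0-b\in\dot H^{-1}$, and their theorem does not describe the large-time
behavior. Their second paper \cite{HZ2} treats $b=0$ with finite mass.

For nonconstant $b$, the multidimensional strong results known to us concern
small perturbations of a steady state. Tong and Xia proved algebraic decay for
the quantum system when the doping profile is also small \cite{TX}. Large
profiles were allowed by Guo and Strauss for the damped Euler--Poisson system
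\cite{GS}, and by Tan, Wang and Wang for the Navier--Stokes--Poisson system
\cite{TWW}.

In this paper neither the data nor the profile is small. We extend both theorems
of \cite{HZ} to the class of profiles \eqref{eq:B} below, and we determine the
large-time limit in the whole space. We keep the matched coefficients and the
range of $\gamma$ of \cite{HZ}.

Functions on $\T$ are identified with periodic functions on $\R^3$. We write
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $C_TX=C([0,T];X)$ and
$L^p_TX=L^p(0,T;X)$. The space $H^k_\ul$ has the norm
$\sup_x\|\cdot\|_{H^k(B_1(x))}$, and $K_L(x)$ is the cube of side $L$ centered
at $x$. Our assumption on the profile is that, for some $L,b_0>0$,
\begin{equation}\label{eq:B}
 b\in L^2_\ul,\qquad L^{-3}\int_{K_L(x)}b\dd y\ge b_0\quad(x\in\R^3).
\end{equation}
On the torus this means $b\in L^2$ and $\int_{\T}b\dd x>0$. The assumption is
forced by the Poisson equation. Indeed, if at one time $\rho$ lies between two
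positive constants and $\nabla V\in H^1_\ul$, then \eqref{eq:poisson} and the
divergence theorem give \eqref{eq:B} for large $L$.

Let $h(z)=\int_1^zP'(y)y^{-1}\dd y$. Proposition~\ref{prop:equilibrium} shows
that under \eqref{eq:B} there is exactly one pair $(\rho_*,V_*)$, with
$\log\rho_*\in H^4_\ul$ and $V_*\in H^2_\ul$, such that
\begin{equation}\label{eq:steady}
 2\Delta\sqrt{\rho_*}=\bigl(h(\rho_*)+V_*\bigr)\sqrt{\rho_*},\qquad
 -\ell^2\Delta V_*=\rho_*-b .
\end{equation}
We call it the equilibrium. By uniqueness it has every translation symmetry of
$b$, and $\rho_*=b$ when $b$ is constant. Put
\[
 r=\rho-\rho_*,\qquad E=\nabla(V-V_*).
\]
We normalize $V-V_*$ to have zero mean on $\T$ and to lie in $L^6$ on $\R^3$.

\begin{definition}[Positive strong solution]\label{def:solution}
A distributional solution of \eqref{eq:mass}--\eqref{eq:poisson} on $[0,T]$ is
a positive strong solution if $r\in C_TH^3$, $u\in C_TH^2$, $E\in C_TL^2$ and
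$\rho>0$ on $\Omega\times[0,T]$. It is global if this holds for every $T$.
\end{definition}

For constant $b$ this is the class used in \cite{HZ}. Since $\inf\rho_*>0$ and
$r$ vanishes at infinity uniformly on $[0,T]$, the density of such a solution has
a positive infimum on $\Omega\times[0,T]$. We consider initial values with
\begin{equation}\label{eq:data}
 r_0=\rho_0-\rho_*\in H^3,\qquad u_0\in H^2,\qquad E_0\in L^2,\qquad
 \rho_0\ge c_0>0.
\end{equation}
The condition on the field means $\int\rho_0\dd x=\int b\dd x$ on $\T$, and
$r_0\in\dot H^{-1}$ on $\R^3$. A constant depends only on the data if it is
determined by $b,\gamma,\ell,c_0$ and upper bounds for the norms in
\eqref{eq:data}.

On the torus, momentum is conserved in the directions along which $b$ is
constant. Let $\Gamma=\{\zeta\in\R^3:\zeta\cdot\nabla b=0\}$, and let $U$ be
the orthogonal projection onto $\Gamma$ of
$\int\rho_0u_0\dd x/\int\rho_0\dd x$.

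\begin{theorem}\label{thm:periodic}
Let $\Omega=\T$, $\ell>0$, $1\le\gamma\le3$, $b\in L^2(\T)$ and
$\int b\dd x>0$. For all initial values satisfying \eqref{eq:data}, the system
\eqref{eq:mass}--\eqref{eq:poisson} has a unique global positive strong
solution. For every $T>0$,
\begin{equation}\label{eq:regularity}
\begin{aligned}
 r&\in C_TH^3\cap L^2_TH^4, & r_t&\in C_TH^1\cap L^2_TH^2,\\
 u&\in C_TH^2\cap L^2_TH^3, & u_t&\in C_TL^2\cap L^2_TH^1,\\
 E&\in C_TH^4\cap L^2_TH^5. &&
\end{aligned}
\end{equation}
There are $C\ge1$, depending only on the data, and $\sigma>0$, depending only on
$b,\gamma,\ell$, such that for all $t\ge0$
\begin{gather}
 C^{-1}\le\rho(\cdot,t)\le C,\qquad
 \|r(t)\|_{H^3}+\|u(t)\|_{H^2}+\|E(t)\|_{H^4}\le C,\label{eq:uniform}\\
 \|\rho(t)-\rho_*\|_{H^3}+\|u(t)-U\|_{H^2}+\|V(t)-V_*\|_{H^5}
 \le Ce^{-\sigma t}.\label{eq:periodic-decay}
\end{gather}
\end{theorem}

In the whole space the profile may have a symmetry only asymptotically. We call
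$b$ \emph{resistive} if no weak $L^2_\loc$ limit $\tilde b$ of translates
$b(\cdot+x_k)$ satisfies $\zeta\cdot\nabla\tilde b=0$ for a vector $\zeta\ne0$.
A periodic profile is resistive exactly when $\Gamma=\{0\}$.

\begin{theorem}\label{thm:cauchy}
Let $\Omega=\R^3$, $\ell>0$, $1\le\gamma\le3$, and assume \eqref{eq:B} and
\eqref{eq:data}. There is a unique global positive strong solution. It satisfies
\eqref{eq:regularity}, \eqref{eq:uniform} and
\begin{equation}\label{eq:cauchy-decay}
 \int_0^\infty\bigl(\|r\|_{H^2}^2+\|\nabla u\|_2^2\bigr)\dd t\le C,\qquad
 \lim_{t\to\infty}\bigl(\|r\|_{H^3}+\|\nabla u\|_{H^1}+\|\nabla E\|_{H^3}\bigr)=0,
\end{equation}
where $C$ depends only on the data. In particular $(r,u,E)\to0$ uniformly in $x$.
Moreover:
\begin{enumerate}
\item[(i)] If $b$ is resistive, there is $\sigma=\sigma(b,\gamma,\ell)>0$ such
that
\begin{equation}\label{eq:exponential}
 \|r(t)\|_{H^3}+\|u(t)\|_{H^2}+\|E(t)\|_{H^4}\le Ce^{-\sigma t}.
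\end{equation}
\item[(ii)] If $b$ is not resistive, these norms have no decay rate that is
uniform on bounded sets of data. More precisely, there are $c>0$ and solutions
$(\rho_k,u_k)$, with $\rho_k(0)=\rho_*$ and $u_k(0)$ bounded in $H^2$, such that
$\liminf_k\|u_k(t)\|_2\ge c$ for every $t\ge0$.
\end{enumerate}
\end{theorem}

For a constant background we can also admit infinite electric energy. Any
$r_0\in H^3(\R^3)$ determines a gradient field $E_0\in L^6$ with
$-\ell^2\Div E_0=r_0$. This field drives an oscillation at the plasma frequency
$\omega=\sqrt b/\ell$, which has to be subtracted from the solution.

\begin{theorem}\label{thm:constant}
Let $\Omega=\R^3$, $\ell>0$, $1\le\gamma\le3$, and let $b>0$ be constant. Suppose
that $r_0\in H^3$, $u_0\in H^2$ and $\inf\rho_0>0$.
\begin{enumerate}
\item[(i)] There is a unique global solution $(\rho,u,E)$ with $\rho>0$ such
that, for every $T>0$,
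\[
 r\in C_TH^3,\qquad u+\omega^{-1}\sin(\omega t)E_0\in C_TH^2,\qquad
 E-\cos(\omega t)E_0\in C_TL^2 .
\]
\item[(ii)] If $r_0\in\dot H^{-1/2}$, in particular if $r_0\in L^{3/2}$, then
$\rho$ stays between two positive constants for all time, and
$\|r(t)\|_{H^2}+\|\nabla u(t)\|_2=o(t^{-1/4})$.
\item[(iii)] If $r_0\in\dot H^{-1}$, then
$\|r(t)\|_{H^3}+\|u(t)\|_{H^2}+\|E(t)\|_{H^4}\to0$. This quantity is
$O(t^{-\alpha})$ whenever $\|e^{t\Delta}(\rho_0u_0,E_0)\|_2=O(t^{-\alpha})$ with
$0<\alpha\le5/4$.
\end{enumerate}
\end{theorem}

We do not know whether the uniform density bounds in (ii) hold for every
$r_0\in H^3$.

The proofs use the effective velocity of \cite{BDL,J}, taken relative to the
equilibrium: $v=u+\nabla a$ with $a=\log(\rho/\rho_*)$. As in \cite{LLZ,HZ}, two
energy balances control the integral of $\|\rho\|_\infty^2$ over bounded time
intervals. Section~\ref{sec:pointwise} turns this into pointwise bounds for $v$
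and $a$ by the maximum principle. The comparison function $|v|^2+e^{2a}+2a$ is
modeled on the isothermal and polytropic comparisons of \cite{GHL,HZ2}.

The main difficulty is uniformity in time. In \cite{HZ} the effective energy
decreases and its dissipation is integrable on $(0,\infty)$. This yields frequent
times at which $\rho$ is nearly constant, and the finite-time estimates are
restarted there. We keep the idea of restarting. For nonconstant $b$, however,
the effective energy balance has source terms as large as the energy, and at
first only the strain $\int\rho|Du|^2$ is known to be integrable. In
Section~\ref{sec:uniform} we therefore study limits of flows with vanishing
strain, in the spirit of \cite{FP}. Such a limit might consist of several pieces
of fluid, separated by vacuum and each moving rigidly. We prove that the chemical
potential is a polynomial on each piece, and the strong maximum principle then
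excludes the vacuum. This step uses compactness, so the constant in
\eqref{eq:uniform} is not explicit.

In Section~\ref{sec:relaxation} we show that the strain also controls $r$ and
$u\cdot\nabla\rho_*$ in $L^2$ of space and time. For a resistive profile the last
quantity acts as a friction. Viscous resistance in an inhomogeneous electron
fluid is familiar in physics \cite{AKS}. Section~\ref{sec:constant} treats the
constant background by Fourier splitting \cite{Schonbek,Wiegner}, and by
subtracting an infinite-energy part, as is done for the incompressible equations
in \cite{Calderon,GIP}. The local theory is in Appendix~\ref{app:local}.

\section{Equilibrium, effective equations and energy estimates}\label{sec:structure}

Constants may always depend on $b,\gamma,\ell$. We use the notation
\[
 s=\sqrt\rho,\qquad n=\rho/\rho_*=e^a,\qquad G=\nabla\log\rho_*,\qquad
 H(z\mid y)=\int_y^z\bigl(h(\tau)-h(y)\bigr)\dd\tau,
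\]
and abbreviate $H(\rho\mid\rho_*)$ to $H$. With $\mu=\sqrt{\rho\rho_*}$, the
first equation in \eqref{eq:steady} gives
\begin{equation}\label{eq:Psi}
 \Psi:=-2\frac{\Delta s}{s}+h(\rho)+V_*
 =-\mu^{-1}\Div(\mu\nabla a)+h(\rho)-h(\rho_*).
\end{equation}
Since $r=2\mu\sinh(a/2)$, for $a\in H^2$ we have
\begin{equation}\label{eq:monotone}
 \int r\Psi\dd x=\int\Bigl(\mu\cosh(a/2)|\nabla a|^2
 +r\bigl(h(\rho)-h(\rho_*)\bigr)\Bigr)\dd x\ge c\|a\|_{H^1}^2,
\end{equation}
where $c>0$ depends on an upper bound for $\|a\|_\infty$.

\subsection{The equilibrium}

System \eqref{eq:steady} is of Thomas--Fermi--von Weizs\"acker type. For
$\gamma=5/3$ and nonnegative $b$ it is studied in \cite{CLL,NO}, whose weighted
uniqueness argument we follow.

\begin{proposition}\label{prop:equilibrium}
Under \eqref{eq:B}, system \eqref{eq:steady} has a unique solution with
$\log\rho_*\in H^4_\ul$ and $V_*\in H^2_\ul$.
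\end{proposition}
\begin{proof}
\emph{Periodic approximation.}
For $k\in\mathbb N$, replace $b$ by the periodic extension of its restriction to
$K_{kL}(0)$. The extension is bounded in $L^2_\ul$ uniformly in $k$, and has mean
at least $b_0$ on each cube of a tiling of side $L$. Hence its mean is at least
$b_0/2$ on all cubes of side at least $L'$, with $L'$ independent of $k$.

On the period cell, minimize
$\int(2|\nabla s|^2+H(s^2\mid1)+\frac{\ell^2}2|\nabla V|^2)\dd x$ over periodic
$s\in H^1$, subject to $\int s^2=\int b$ and $-\ell^2\Delta V=s^2-b$. The direct
method gives a minimizer $s\ge0$. Absorbing the Lagrange multiplier in $V$, we
obtain
\begin{equation}\label{eq:EL}
 2\Delta s=(h(\rho)+V)s,\qquad\rho=s^2 .
\end{equation}
Here $V\in H^2$ is bounded and $sh(s^2)$ is bounded below. Thus
$-\Delta s\le C_k(1+s)$, and $s$ is bounded. Then $\Delta s\le C_ks$, so $s>0$ by
the strong maximum principle, and $s\in H^4$.

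\emph{Bounds independent of $k$.}
Put $b_1=(1-\Delta)^{-1}b$ and $W=V+\ell^{-2}b_1$. The function $b_1$ is bounded
and H\"older continuous. Its means over cubes of side at least $L'$ are at least
$b_0/2$, and
\begin{equation}\label{eq:W}
 \ell^2\Delta W=b_1-\rho .
\end{equation}
Suppose that $\min W=W(x_0)=-\Lambda<0$. Green's formula for the spherical means
of $W+\Lambda\ge0$ about $x_0$, with radii up to $2$, gives
$\int_{B_1(x_0)}(W+\Lambda+\rho)\dd x\le C$. Take a cutoff
$\phi\in C_c^\infty(B_1(x_0))$ of fixed shape with $\int\phi^2=1$. Let $\beta$ be
smooth and nonincreasing, equal to $1$ on $[0,N]$ and to $0$ on $[2N,\infty)$.
For a large $N$ independent of $k$ we have $\int\phi^2\beta(s)\dd x\ge1/2$.
Testing \eqref{eq:EL} with $\phi^2\beta(s)/s$ gives
\[
 -2\int|\nabla\phi|^2\dd x\le\int\phi^2\beta(s)(h(\rho)+V)\dd x
 \le C-\Lambda/2 .
\]
Hence $V\ge-C$. At a maximum of $s$, \eqref{eq:EL} gives $h(\rho)\le C$.
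Therefore $\rho\le C$ and $|\Delta W|\le C$.

Testing \eqref{eq:EL} with $\phi^2s$, for any cutoff $\phi$, gives
$\int\phi^2\rho(h(\rho)+V)\le2\int\rho|\nabla\phi|^2$. Consequently
$\int_{K_{L'}(x)}\rho W\le C$ for every $x$. Let $A=1+\|W\|_\infty$, so that
$|\nabla W|\le C\sqrt A$ by interpolation. Choose a cube $K_{L'}(x)$ on which the
mean of $W$ is maximal. The mean of $\Delta W$ over this cube is nonpositive, so
the mean of $\rho$ is at least $b_0/2$. Also $W\ge\max W-C\sqrt A$ there. It
follows that $\max W\le C\sqrt A$, and thus $A\le C$.

Integrating \eqref{eq:W} now shows that $\rho$ has mean at least $b_0/4$ on all
cubes of some fixed size. The weak Harnack inequality for $\Delta s\le Cs$
\cite[Theorem~8.18]{GT} gives $s\ge c$. Elliptic regularity bounds $V$ in
$H^2_\ul$ and $\log\rho$ in $H^4_\ul$. A subsequence converges locally to a
solution as $k\to\infty$.

\emph{Uniqueness.}
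If $(\rho,V)$ is a second solution, then $\Psi=V_*-V$ and $\ell^2\Delta\Psi=r$.
Put $\varphi=\exp(-\epsilon\sqrt{1+|x|^2})$ and
$N=\int\varphi(|\nabla\Psi|^2+|\nabla a|^2+a^2)\dd x$. Testing \eqref{eq:Psi}
with $\varphi\mu\Psi$ gives $\int\varphi\Psi^2\le CN$. Testing
$\ell^2\Delta\Psi=r$ with $\varphi\Psi$, and computing as in
\eqref{eq:monotone}, then gives $N\le C\epsilon N$. Hence $N=0$ for small
$\epsilon$, and the two solutions agree.
\end{proof}

In particular $\rho_*^{\pm1}$, $G$ and $\nabla G$ are bounded and H\"older
continuous. Multiplication by $\rho_*^{\pm1}$ or $G$ is bounded on $H^k$ for real
$0\le k\le3$, and multiplication by $\nabla G$ is bounded for $0\le k\le2$.

\subsection{The effective equations}

Let $Q$ be the orthogonal projection onto gradients in $L^2$. We have $E=QE$,
$-\ell^2\Div E=r$ and $\ell^2E_t=Q(\rho u)$. In particular
$\|\nabla E\|_{H^k}=\ell^{-2}\|r\|_{H^k}$. Using
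$\Div(\rho\nabla^2\log\rho)=2\rho\nabla(\Delta s/s)$, we write the system as
\begin{align}
 a_t&=-\Div u-u\cdot(\nabla a+G),\label{eq:a}\\
 u_t+\nabla\Psi+E&=\mathcal R:=2\rho^{-1}\Div(\rho Du)-u\cdot\nabla u .
 \label{eq:u}
\end{align}
Set $v=u+\nabla a$ and
\[
 \cL=\partial_t+(u-\nabla\log\rho)\cdot\nabla-\Delta,\qquad\text{so that}\qquad
 \rho\cL w=\rho(w_t+u\cdot\nabla w)-\Div(\rho\nabla w).
\]
The gradient of \eqref{eq:mass} reads
$\rho(\partial_t+u\cdot\nabla)\nabla\log\rho=-\Div(\rho(\nabla u)^{\mathsf T})$.
Adding it to \eqref{eq:momentum} gives $\cL(v+G)=-\nabla(h(\rho)+V)$. At
equilibrium this is $\Delta G+G\cdot\nabla G=\nabla(h(\rho_*)+V_*)$. Subtracting,
and using \eqref{eq:a}, we obtain
\begin{align}
 \cL v&=F:=(2\nabla a-v)\cdot\nabla G-P'(\rho)\nabla a
      -\bigl(P'(\rho)-P'(\rho_*)\bigr)G-E,\label{eq:Lv}\\
 \cL a&=-\Div v-v\cdot G-|\nabla a|^2.\label{eq:La}
\end{align}
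The possibly unbounded field $\nabla V_*$ no longer appears.

Put $m=\rho v$ and $\Pi=P(\rho)-P(\rho_*)$. Since $\rho\nabla a=\nabla r-rG$, the
unknown $\cU=(r,m,E)$ solves
\begin{equation}\label{eq:heat}
\begin{aligned}
 r_t-\Delta r&=-\Div(m+rG),\\
 m_t-\Delta m&=-\Div\bigl(m\otimes(m/\rho+G)\bigr)-\nabla\Pi-\rho E\\
 &\quad+(2\nabla r-2rG-m)\cdot\nabla G+rP'(\rho_*)G,\\
 E_t-\Delta E&=\ell^{-2}Q(m+rG).
\end{aligned}
\end{equation}
We abbreviate this system to $\cU_t-\Delta\cU=\cN(\cU)$.

\subsection{Energy balances}

Define
\begin{align*}
 \cE&=\int\Bigl(\tfrac12\rho|u|^2+\tfrac12\rho|\nabla a|^2+H
       +\tfrac{\ell^2}2|E|^2\Bigr)\dd x,\\
 \cE_v&=\int\Bigl(\tfrac12\rho|v|^2+H+\tfrac{\ell^2}2|E|^2\Bigr)\dd x,\qquad
 \cD=\int\bigl(\rho|\nabla v|^2+\rho|\nabla^2a|^2+r^2\bigr)\dd x .
\end{align*}

\begin{lemma}\label{lem:energy}
A positive strong solution satisfies
\begin{equation}\label{eq:energy}
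 \cE'+2\int\rho|Du|^2\dd x=0 .
\end{equation}
With $f=\sqrt n-1$, at each time
\begin{equation}\label{eq:hessian}
 \|f\|_{H^1}^2\le C\cE,\qquad
 \|f\|_{H^2}^2+\int\rho|\nabla a|^4\dd x\le C\cD .
\end{equation}
If $\cE\le\budget$ on an interval $I$, then
\begin{equation}\label{eq:window}
 \int_I\bigl(\cD+\|n\|_\infty^2+\|E\|_\infty^2\bigr)\dd t\le C(\budget)(1+|I|).
\end{equation}
\end{lemma}
\begin{proof}
The regularity \eqref{eq:regularity}, given by Proposition~\ref{prop:local},
justifies the integrations by parts. We have
\[
 \frac d{dt}\int\bigl(\tfrac12\rho|\nabla a|^2+H\bigr)\dd x
 =\int\Psi\rho_t\dd x=\int\rho u\cdot\nabla\Psi\dd x,\qquad
 \frac d{dt}\frac{\ell^2}2\|E\|_2^2=\int\rho u\cdot E\dd x .
\]
Testing \eqref{eq:u} with $\rho u$ gives \eqref{eq:energy}. Testing
\eqref{eq:Lv} with $\rho v$ gives
\begin{equation}\label{eq:Ev}
\begin{aligned}
 \cE_v'&+\int\bigl(\rho|\nabla v|^2+\rho P'(\rho)|\nabla a|^2
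        +\ell^{-2}r^2\bigr)\dd x\\
 &=\int\Bigl(\rho v\cdot\bigl((2\nabla a-v)\cdot\nabla G\bigr)
   -\rho\bigl(P'(\rho)-P'(\rho_*)\bigr)G\cdot\nabla a+rG\cdot E\Bigr)\dd x .
\end{aligned}
\end{equation}
Comparing the two sides near $n=0$, near $n=1$ and for large $n$, we find
\[
 f^2\le CH,\qquad
 \rho\bigl(P'(\rho)-P'(\rho_*)\bigr)^2\le C\bigl(1+P'(\rho)\bigr)H .
\]
Young's inequality therefore yields
$\cE_v'+\int(\rho|\nabla v|^2+\frac12\ell^{-2}r^2)\dd x\le C\cE$. Since
$\cE_v\le2\cE$ and $\nabla^2a=Dv-Du$, this and \eqref{eq:energy} bound
$\int_I\cD\dd t$.

The first inequality in \eqref{eq:hessian} follows from $f^2\le CH$. For the
second we argue as in \cite{J,HZ}. Integrating $\Div(n|\nabla a|^2\nabla a)$
gives $\int n|\nabla a|^4\le C\int n|\nabla^2a|^2$, and we have
$\nabla^2f=\sqrt n(\frac12\nabla^2a+\frac14\nabla a\otimes\nabla a)$ and
$|f|\le C|r|$.

Agmon's inequality $\|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2}$ now gives
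$\|n\|_\infty^2\le C(1+\cE\cD)$. The interior gradient estimate for the Poisson
equation gives $\|E\|_\infty\le C(\|E\|_{L^2_\ul}+\|r\|_\infty)$. This proves
\eqref{eq:window}.
\end{proof}

\section{Upper and lower density bounds on finite intervals}\label{sec:pointwise}

The upper comparison function below controls $|v|^2$ up to the negative part of
$a$. A second comparison bounds that part by a time integral, and the two
estimates close together.

\begin{proposition}\label{prop:pointwise}
Let a positive strong solution be given on $[t_0,t_1]$. Put
\[
 \Lambda=1+\|n\|_\infty^2+\|E\|_\infty^2,\qquad
 C_0=2+\|n(t_0)\|_\infty^2+\|v(t_0)\|_\infty^2+4\|a(t_0)\|_\infty .
\]
There is $K=K(b,\gamma,\ell)$ such that, on $\Omega\times[t_0,t_1]$,
\[
 n^2+|v|^2+|a|\le A(t):=4C_0\exp\Bigl(K\int_{t_0}^t\Lambda\dd\tau\Bigr).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:regularity} and interpolation, $F$ and the coefficients of $\cL$ are
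H\"older continuous in $(x,t)$. Interior Schauder estimates, applied first to
\eqref{eq:Lv} and then to \eqref{eq:La}, show that $v$ and $a$ are classical
solutions for $t>t_0$. On $\R^3$ both vanish at infinity uniformly in time. We may
therefore use the maximum principle.

Since $\gamma\le3$,
\[
 |F|\le C(1+n^2)(1+|\nabla a|)+C|v|+|E| .
\]
Equations \eqref{eq:Lv} and \eqref{eq:La} give
\begin{align*}
 \cL|v|^2&=-2|\nabla v|^2+2v\cdot F,\\
 \cL(n^2+2a)&\le2(1+n^2)\bigl(\sqrt3|\nabla v|+C|v|-|\nabla a|^2\bigr).
\end{align*}
Adding these relations and using Young's inequality, we obtain
\begin{equation}\label{eq:upper-comparison}
 \cL\bigl(|v|^2+n^2+2a\bigr)\le C(1+n^2)(1+n^2+|v|^2)+|E|^2 .
\end{equation}

Consider an interval starting at $t_0$ on which $1+n^2+|v|^2\le A$. The
right-hand side of \eqref{eq:upper-comparison} is at most $C\Lambda A=CA'/K$.
Hence
\begin{equation}\label{eq:upper-max}
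 |v|^2+n^2+2a\le\sup_\Omega\bigl(|v|^2+n^2+2a\bigr)(t_0)+CA/K .
\end{equation}

Next let $Z=-a+|v|^2/(8A)$. Since $A'\ge0$,
\[
 \cL Z\le|\nabla a|^2+\sqrt3|\nabla v|+C|v|-\frac{|\nabla v|^2}{4A}
 +\frac{|v||F|}{4A}.
\]
At a spatial maximum where $Z\ge0$ we have $a\le1/8$ and $\nabla Z=0$. The latter
gives $|\nabla a|^2\le|\nabla v|^2/(16A)$, and the former gives
$|v||F|/(4A)\le|\nabla a|^2+C\Lambda$. At such a point,
\[
 \cL Z\le-\frac{|\nabla v|^2}{8A}+\sqrt3|\nabla v|+C\sqrt A+C\Lambda
 \le C\Lambda A .
\]
It follows that
\begin{equation}\label{eq:lower-max}
 -a\le Z\le\|a(t_0)\|_\infty+\tfrac18+CA/K .
\end{equation}
The constants in \eqref{eq:upper-max} and \eqref{eq:lower-max} do not depend on
$K$. For large $K$ the two estimates give $1+n^2+|v|^2\le C_0+A/4\le A/2$ and
$-a\le A/2$. By continuity these bounds hold on all of $[t_0,t_1]$. Finally
$a\le n^2\le A/2$.
\end{proof}

\section{Higher-order estimates and global existence}\label{sec:continuation}

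For a small fixed $\lambda>0$ let
$Y_k=\|\cU\|_{H^k}^2+\lambda\|r\|_{H^{k+1}}^2$. For $k=1,2$, the first equation
of \eqref{eq:heat} gives
$\frac d{dt}\|r\|_{H^{k+1}}^2+\|r\|_{H^{k+2}}^2\le C\|\cU\|_{H^{k+1}}^2$. Adding
the $H^k$ energy estimate for the whole system, we get
\begin{equation}\label{eq:Yk}
 Y_k'+cY_{k+1}\le C\bigl(\|\cN(\cU)\|_{H^{k-1}}^2+\|\cU\|_{H^k}^2\bigr),
 \qquad k=1,2 .
\end{equation}

\begin{proposition}\label{prop:global}
Under \eqref{eq:B} and \eqref{eq:data} there is a unique global positive strong
solution, and it satisfies \eqref{eq:regularity}. If $\|a\|_\infty+Y_2\le N$ at a
time $t_0$, then $\|a\|_\infty+Y_2\le C(N,T)$ on $[t_0,t_0+T]$.
\end{proposition}
\begin{proof}
Take the maximal solution given by Proposition~\ref{prop:local}. The bound at
$t_0$ controls $\cE(t_0)$ and $C_0$. By Lemma~\ref{lem:energy} and
Proposition~\ref{prop:pointwise}, $\|a\|_\infty+\|\cU\|_\infty\le C(N,T)$ on the
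part of $[t_0,t_0+T]$ where the solution exists.

The chain rule and the inequality
$\|\nabla\cU\|_4^2\le C\|\cU\|_\infty\|\nabla^2\cU\|_2$ give
\begin{equation}\label{eq:tame}
 \|\cN(\cU)\|_{H^1}\le C\|\cU\|_{H^2}.
\end{equation}
We insert this in \eqref{eq:Yk} and interpolate $H^2$ between $L^2$ and $H^3$.
The result is
\begin{equation}\label{eq:Y2}
 Y_2'+cY_2\le C\|\cU\|_2^2\le C\cE .
\end{equation}
The constants in \eqref{eq:tame} and \eqref{eq:Y2} depend only on a bound for
$\|a\|_\infty+\|\cU\|_\infty$. This proves the estimate. The local lifespan is
then bounded below on bounded time intervals, so the solution is global.
\end{proof}

\section{Time-uniform bounds in both geometries}\label{sec:uniform}

\subsection{Flows with small strain}

The constants in the next lemma depend on the energy, and on no pointwise bound
for the density.

\begin{lemma}\label{lem:rigidity}
For every $\budget>0$ there are $\eta>0$ and $C_1$ with the following property.
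Suppose that a positive strong solution on an interval $I$ of length one
satisfies
\[
 \cE\le\budget,\qquad\int_I\!\int\rho|Du|^2\dd x\dd t\le\eta .
\]
Then there is $t_0\in I$ at which $\cD\le C_1$ and $1/2\le n\le2$ on $\Omega$.
\end{lemma}
\begin{proof}
Take $I=[0,1]$, and let $C_1$ be the bound in \eqref{eq:window}. Suppose that the
assertion fails for solutions $(\rho_k,u_k)$ with
$\int_I\int\rho_k|Du_k|^2\to0$. Choose $t_k$ with $\cD_k(t_k)\le C_1$, and $x_k$
with $n_k(x_k,t_k)\notin[1/2,2]$. Translate $x_k$ to the origin. We pass to
subsequences without further mention.

The translated equilibria converge weakly in $H^4_\loc\times H^2_\loc$ to the
equilibrium of a limit profile, which we again denote by $(\rho_*,V_*)$. By
Lemma~\ref{lem:energy}, $f_k$ is bounded in $L^\infty H^1\cap L^2H^2$, and
$\rho_ku_k$ is bounded in $L^\infty L^{3/2}_\loc$. The continuity equation and
the Aubin--Lions lemma give $\rho_k\to\rho$ in $C(I;L^1_\loc)$. Hence
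\begin{equation}\label{eq:compact}
 s_k\to s\quad\text{in }C(I;L^2_\loc)\cap L^2(I;H^{7/4}_\loc).
\end{equation}
For almost every $t$, $s_k(t)\to s(t)$ in $H^1_\loc$ and locally uniformly. The
fields $E_k$ converge weakly-$*$ in $L^\infty L^2$ to a gradient
$E=\nabla(V-V_*)$ with $-\ell^2\Div E=r$.

It suffices to prove that $\rho=\rho_*$. Indeed, $f_k(t_k)$ then tends to zero in
$L^2_\loc$. Being bounded in $H^2$, it tends to zero locally uniformly, contrary
to the choice of $x_k$.

\emph{Step 1: the set $\{\rho>0\}$ is open.}
Let $c_*$ be half the infimum of the original equilibrium density. Take $\beta$
with $\beta'\in C_c^\infty((0,c_*))$, and put $z_k=\beta(\rho_k)$. Then
\[
 (\partial_t+u_k\cdot\nabla)z_k=q_k:=-\rho_k\beta'(\rho_k)\Div u_k .
\]
The derivatives of $z_k$ are supported where $\rho_k$ is bounded below and
$n_k\le1/2$. This set has measure at most $C\budget$. By \eqref{eq:hessian},
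\[
 \|\nabla z_k\|_4^4+\|\nabla^2z_k\|_2^2\le C_\beta(\budget+\cD_k).
\]
Let $\Theta_N(p)=|p|^4/(1+|p|^2/N)$. Its Hessian is bounded, and its gradient
$\Theta_N'(p)$ is parallel to $p$. The antisymmetric part of $\nabla u_k$
therefore drops out of the identity
\[
 \frac d{dt}\int\Theta_N(\nabla z_k)\dd x
 =\int\Bigl(\Theta_N\Div u_k-Du_k:(\Theta_N'\otimes\nabla z_k)
   -q_k\Div\bigl(\Theta_N'(\nabla z_k)\bigr)\Bigr)\dd x .
\]
The right-hand side is at most
$C_{N,\beta}\|s_kDu_k\|_2(\budget+\cD_k)^{1/2}$ in absolute value, and so tends
to zero in $L^1(I)$. The time average of $\int\Theta_N(\nabla z_k)\dd x$ is
bounded independently of $N$ and $k$. Letting $k\to\infty$ and then $N\to\infty$,
we obtain $\nabla\beta(\rho)\in L^\infty(I;L^4)$ by Fatou's lemma.

Together with \eqref{eq:compact} and Morrey's inequality, this shows that
$\beta(\rho)$ is continuous in $(x,t)$. So is $\min\{\rho,c_*\}$, which is a
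uniform limit of such functions.

\emph{Step 2: the chemical potential is locally a polynomial.}
Let $B$ be a ball and $I'$ an interval with $\rho\ge2\delta>0$ on
$\overline B\times I'$. Let $I_k$ be the set of $t\in I'$ at which
$\rho_k\ge\delta$ on $B$. Then $|I'\setminus I_k|\to0$.

For $t\in I_k$, let $U_k(t)$ be the $L^2(B)$ projection of $u_k(t)$ onto the
six-dimensional space of infinitesimal rigid motions. Put $U_k(t)=0$ otherwise.
The coefficients of $U_k$ are bounded by the energy. Korn's inequality gives
$\|u_k-U_k\|_{H^1(B)}\le C\|s_kDu_k\|_2$ on $I_k$. Using the energy bound on
$I'\setminus I_k$, we conclude that
\[
 s_k(u_k-U_k)\to0\quad\text{in }L^2(B\times I').
\]

Let $U_\infty$ be the weak-$*$ limit of $U_k$. By \eqref{eq:momentum}, the
functions $t\mapsto\int\rho_ku_k\cdot\phi\dd x$ are equicontinuous for each
$\phi\in C_c^\infty(B)$. They therefore converge uniformly to
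$\int\rho U_\infty\cdot\phi\dd x$. Since $U_k$ takes values in a fixed
finite-dimensional space, $\rho_ku_k\otimes U_k$ tends to
$\rho U_\infty\otimes U_\infty$ in distributions. Hence so does
$\rho_ku_k\otimes u_k$.

The viscous stress tends to zero. The quantum stress
$\nabla^2\rho_k-4\nabla s_k\otimes\nabla s_k$, the pressure and the electric force
converge by \eqref{eq:compact} and the local $L^{10}_{t,x}$ bound for $s_k$. Thus,
on $B\times I'$,
\[
 \rho_t+\Div(\rho U_\infty)=0,\qquad
 (\rho U_\infty)_t+\Div(\rho U_\infty\otimes U_\infty)=-\rho\nabla\Phi,
\]
where $\Phi=-2\Delta s/s+h(\rho)+V$.

Let $R_j$ be a basis of rigid motions and $\chi\ge0$ a nonzero cutoff in $B$. By
the conservative form of these equations, $\int\chi\rho U_\infty\cdot R_j\dd x$
and the uniformly positive matrix $\int\chi\rho R_i\cdot R_j\dd x$ are Lipschitz
in time. So the coefficients of $U_\infty$ are Lipschitz. For almost every $t$ we
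may divide by $\rho(t)\in H^2(B)$, and we find
\[
 \nabla\Phi=-\partial_tU_\infty-U_\infty\cdot\nabla U_\infty\quad\text{in }B .
\]
The right-hand side is affine in $x$. By Step 1, countably many such cylinders
cover $\{\rho>0\}$. Hence, for almost every $t$, the function $\Phi(t)$ is a
polynomial on each component of $\{x\in\R^3:s(x,t)>0\}$.

\emph{Step 3: there is no vacuum.}
Fix such a time, at which also $f\in H^2$, $E\in L^2$ and
$\mathbf 1_{\{s>0\}}|\nabla s|^2/s\in L^2_\loc$. The last property holds at almost
every time by \eqref{eq:hessian} and Fatou's lemma. The set $\{s>0\}$ is nonempty,
by conservation of mass on $\T$ and because $f\in L^2$ on $\R^3$. Let $O$ be one
of its components.

Take a smooth $\vartheta$ that vanishes on $[0,1]$ and has $\vartheta'=1$ on
$[2,\infty)$. The function $\mathbf 1_O\,\delta\vartheta(s/\delta)$ belongs to
$H^2_\loc$, and its Laplacian is
\[
 \mathbf 1_O\bigl(\vartheta'(s/\delta)\Delta s
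 +\delta^{-1}\vartheta''(s/\delta)|\nabla s|^2\bigr).
\]
The second term is bounded by
$C\mathbf 1_{\{\delta<s<2\delta\}}|\nabla s|^2/s$, and so tends to zero in
$L^2_\loc$ as $\delta\to0$. Therefore, in all of $\R^3$,
\[
 2\Delta(\mathbf 1_Os)=\bigl(h(\rho)+V-\Phi\bigr)\mathbf 1_Os .
\]
The coefficient is bounded above on bounded subsets of $O$, since $s$ and $V$ are
continuous and $\Phi$ is a polynomial. The strong maximum principle gives
$\mathbf 1_Os>0$ everywhere, that is, $O=\R^3$.

Now $a\in H^2$, and $\Phi=\Psi+V-V_*$ is a polynomial on $\R^3$. On the torus it
is periodic, hence constant, and $r$ has zero mean. In the whole space it lies in
$L^2+L^6$, hence vanishes. In both cases
\[
 0=\int r\Phi\dd x=\int r\Psi\dd x+\ell^2\|E\|_2^2 .
\]
By \eqref{eq:monotone}, $\rho=\rho_*$ at almost every time, and then at every time
by \eqref{eq:compact}.
\end{proof}

\subsection{Restarting the finite-time estimates}

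\begin{proposition}\label{prop:uniform}
The solution of Proposition~\ref{prop:global} satisfies \eqref{eq:uniform}, with a
constant depending only on the data.
\end{proposition}
\begin{proof}
Let $\budget\ge1$ be an upper bound for $\cE(0)$, and put
$T_{\rm w}=\lceil\budget/\eta\rceil+1$. Proposition~\ref{prop:global} covers
$[0,T_{\rm w}]$. Let $t\ge T_{\rm w}$. By \eqref{eq:energy},
Lemma~\ref{lem:rigidity} applies on some unit subinterval of
$[t-T_{\rm w},t-1]$. At the time $t_0$ that it provides,
$1/2\le n\le2$ and $Y_1\le C(\budget)$.

As long as $1/4\le n\le4$, we have
\begin{align*}
 \|\cN(\cU)\|_2&\le C\bigl(\|m\|_6\|\nabla m\|_3+\|m\|_6^2\|\nabla r\|_6
     +\|m\|_4^2+\|\cU\|_{H^1}\bigr)\\
 &\le C\bigl(Y_1^{3/4}Y_2^{1/4}+(1+Y_1)^{3/2}\bigr).
\end{align*}
Thus \eqref{eq:Yk} gives $Y_1'+cY_2\le C(1+Y_1)^3$. Moreover
$\|r_t\|_2\le CY_1^{1/2}$, so interpolation between $L^2$ and $H^2$ gives
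\[
 \|r(\tau)-r(t_0)\|_\infty\le C(\tau-t_0)^{1/4}\sup_{[t_0,\tau]}Y_1^{1/2}.
\]
By continuity there is $\delta=\delta(\budget)\in(0,1]$ such that $1/4\le n\le4$
on $[t_0,t_0+\delta]$ and $\int_{t_0}^{t_0+\delta}Y_2\dd\tau\le C(\budget)$. At
some time in this interval $\|a\|_\infty+Y_2\le C(\budget)$. We apply
Proposition~\ref{prop:global} from that time with $T=T_{\rm w}$, and obtain
$\|a(t)\|_\infty+Y_2(t)\le C(\budget)$. Since $\rho u=m+rG-\nabla r$, this proves
\eqref{eq:uniform}.
\end{proof}

\section{Relaxation to equilibrium}\label{sec:relaxation}

\subsection{Integrated decay}

Put $d=\|\nabla u\|_2+\|a\|_{H^2}$ and $J=(1-\Delta)^{1/2}$. No smallness is
assumed in the next lemma.

\begin{lemma}\label{lem:observability}
Suppose that $\|a\|_{H^3}+\|u\|_{H^2}\le N$ on $[t,\infty)$. Then
\begin{equation}\label{eq:observability}
 \int_t^\infty\bigl(d^2+\|u\cdot G\|_2^2\bigr)\dd\tau\le C(N)\,\cE(t).
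\end{equation}
\end{lemma}
\begin{proof}
The functions $a,\nabla a,u$ are bounded, and $\cE$ is comparable to
$\|u\|_2^2+\|a\|_{H^1}^2+\|E\|_2^2$. By \eqref{eq:energy} and
$\|\nabla u\|_2^2\le2\|Du\|_2^2$,
\begin{equation}\label{eq:strain}
 \int_t^\infty\|\nabla u\|_2^2\dd\tau\le C\cE(t).
\end{equation}
From \eqref{eq:Psi} and \eqref{eq:u} we have
\[
 \|\Psi\|_{H^{-1}}\le C\|a\|_{H^1},\qquad\|\Psi+\Delta a\|_2\le C\|a\|_{H^1},
 \qquad\|\mathcal R\|_{H^{-1}}\le C\|\nabla u\|_2 .
\]

\emph{An elliptic estimate.}
Let $q=-\Delta\Psi+\ell^{-2}r$, $\Psi_1=J^{-2}q$ and $\Psi_2=\Psi-\Psi_1$. Then
$-\Delta\Psi_2+\ell^{-2}r=\Psi_1$. Testing with $\Psi_2$ and using
\eqref{eq:monotone}, we obtain
\[
 \|\nabla\Psi_2\|_2^2+c\|a\|_{H^1}^2
 \le\|\Psi_1\|_2\bigl(\|\Psi_2\|_2+\ell^{-2}\|r\|_2\bigr).
\]
Also $\|\Psi_2\|_2\le C(\|\nabla\Psi_2\|_2+\|\Psi_2\|_{H^{-1}})
\le C(\|\nabla\Psi_2\|_2+\|a\|_{H^1}+\|\Psi_1\|_2)$. Thus $\|a\|_{H^1}$ and
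$\|\Psi\|_2$ are at most $C\|\Psi_1\|_2$, and
\begin{equation}\label{eq:elliptic}
 \|a\|_{H^2}\le C\|q\|_{H^{-2}} .
\end{equation}

\emph{The density.}
Let $\mathcal J=\langle J^{-2}\Div u,J^{-2}q\rangle_{L^2}$. We have
$|\mathcal J|\le C\|u\|_2\|q\|_{H^{-3}}\le C\cE$. Equation \eqref{eq:u} gives
$\Div u_t=q+\Div\mathcal R$. Since
$\Psi_t=-\Delta a_t-\nabla\log\rho\cdot\nabla a_t+P'(\rho)a_t$, equation
\eqref{eq:a} gives
\[
 \|q_t\|_{H^{-4}}\le C\|a_t\|_2\le C\bigl(d+\|u\cdot G\|_2\bigr).
\]
Therefore
\[
 \mathcal J'\ge\tfrac12\|q\|_{H^{-2}}^2-C\|\nabla u\|_2\bigl(d+\|u\cdot G\|_2\bigr).
\]
For $T>t+2$, \eqref{eq:strain} and \eqref{eq:elliptic} now yield
\begin{equation}\label{eq:obs-density}
 \int_t^Td^2\dd\tau\le C\cE(t)
 +C\cE(t)^{1/2}\Bigl(\int_t^T\|u\cdot G\|_2^2\dd\tau\Bigr)^{1/2}.
\end{equation}

\emph{The flow across the equilibrium density.}
Put $X=(X_1,X_2)=(J^{-2}u,E)$, and note that $\|u-X_1\|_2\le\|\nabla u\|_2$.
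Define bounded, time-independent operators on $L^2$ by
\[
 \mathcal BX=\bigl(-J^{-2}X_2,\ \ell^{-2}Q(\rho_*X_1)\bigr),\qquad
 \mathcal CX=-G\cdot X_1 .
\]
Equations \eqref{eq:a}, \eqref{eq:u} and $\ell^2E_t=Q(\rho u)$ give
$\|X_t-\mathcal BX\|_2+\|a_t-\mathcal CX\|_2\le Cd$.

Let $\chi$ be the piecewise linear function that is supported in $[t,T]$ and
equals one on $[t+1,T-1]$. Then
\[
 (\chi X)_t=\mathcal B(\chi X)+g_1,\qquad(\chi a)_t=\mathcal C(\chi X)+g_2,
\]
and the squared $L^2_{t,x}$ norms of $g_1$, $g_2$ and $\chi a$ are at most
$C\cE(t)+C\int_t^Td^2$. Take the Fourier transform in time, with dual variable
$\nu$. For $|\nu|\ge\|\mathcal B\|+1$ the first equation gives
$\|\widehat{\chi X}\|_2\le\|\widehat g_1\|_2$. For the remaining $\nu$ the second
gives $\|\mathcal C\widehat{\chi X}\|_2\le C\|\widehat{\chi a}\|_2+\|\widehat g_2\|_2$.
We use Plancherel's theorem, and the bound $\|u\|_2^2\le C\cE(t)$ on the two end
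intervals, to obtain
\[
 \int_t^T\|u\cdot G\|_2^2\dd\tau\le C\cE(t)+C\int_t^Td^2\dd\tau .
\]
Combining this with \eqref{eq:obs-density} and letting $T\to\infty$ proves
\eqref{eq:observability}.
\end{proof}

\begin{lemma}\label{lem:exponential}
Suppose that, along the solution,
\begin{equation}\label{eq:friction}
 \|u\|_2\le C\bigl(\|\nabla u\|_2+\|u\cdot G\|_2\bigr),
\end{equation}
where $C$ depends only on $b,\gamma,\ell$ and a bound for $\|a\|_\infty$. Then
\eqref{eq:exponential} holds.
\end{lemma}
\begin{proof}
Equation \eqref{eq:u} and the bound $\|E\|_{H^1}\le\|E\|_2+Cd$ give
\[
 \frac d{dt}\int u\cdot E\dd x\le-\tfrac12\|E\|_2^2+C\bigl(d^2+\|u\|_2^2\bigr).
\]
With Proposition~\ref{prop:uniform}, \eqref{eq:observability} and
\eqref{eq:friction}, this yields $\int_t^\infty\cE\dd\tau\le C\cE(t)$ for all $t$.
Since $\cE$ is nonincreasing, it decays exponentially. By \eqref{eq:Y2}, so does
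$Y_2$. This is \eqref{eq:exponential} with a rate depending on the data.

In particular $\|a\|_{H^3}+\|u\|_{H^2}+\|E\|_{H^2}\le1$ after a time depending
only on the data. Repeating the argument from that time gives a rate depending
only on $b,\gamma,\ell$.
\end{proof}

\subsection{Proofs of the periodic and whole-space theorems}

In both geometries, existence, uniqueness, \eqref{eq:regularity} and
\eqref{eq:uniform} are given by Propositions~\ref{prop:global}
and~\ref{prop:uniform}.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
For $\zeta\in\Gamma$,
\[
 \frac d{dt}\int\rho u\cdot\zeta\dd x
 =-\int(b-\ell^2\Delta V)\,\zeta\cdot\nabla V\dd x=0 .
\]
The Galilean transformation with velocity $U\in\Gamma$ preserves $b$, $\rho_*$ and
$V_*$. We may therefore assume $U=0$. Then $\bar u=\int\rho u\dd x/\int\rho\dd x$
lies in $\Gamma^\perp$ at all times.

If $\zeta\cdot G=0$, then \eqref{eq:steady} gives $\zeta\cdot\nabla V_*=0$ and
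hence $\zeta\in\Gamma$. Thus $\zeta\mapsto\|\zeta\cdot G\|_2$ is a norm on
$\Gamma^\perp$, and $|\bar u|\le C\|\bar u\cdot G\|_2$. Together with Poincar\'e's
inequality $\|u-\bar u\|_2\le C\|\nabla u\|_2$, this proves \eqref{eq:friction}.
Lemma~\ref{lem:exponential} gives \eqref{eq:periodic-decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
The integral bound in \eqref{eq:cauchy-decay} follows from
Lemma~\ref{lem:observability}. By \eqref{eq:uniform}, $a_t$ and $u_t$ are bounded
in $L^2$. Interpolation shows that $d$ is uniformly continuous, and hence
$d(t)\to0$.

By \eqref{eq:tame} and Duhamel's formula on unit intervals, $\cU$ is bounded in
$H^{5/2}$ for $t\ge1$. The first equation of \eqref{eq:heat} then bounds $r$ in
$H^{13/4}$, and so $u$ in $H^{9/4}$, for $t\ge2$. Interpolation with $d\to0$ gives
the limit in \eqref{eq:cauchy-decay}.

(i) We claim that there is $R$ such that
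$\int_{K_R(x)}|\zeta\cdot G|^2\dd y\ge1/R$ for all $x$ and all unit vectors
$\zeta$. Otherwise a sequence of translates of the equilibrium converges to an
equilibrium whose density is constant along some direction. By \eqref{eq:steady},
the corresponding limit of translates of $b$ is constant along that direction,
which is excluded. Poincar\'e's inequality on the cubes of a tiling of side $R$
now gives \eqref{eq:friction}, and Lemma~\ref{lem:exponential} applies.

(ii) Let $\tilde b$ be a limit of translates with $\zeta\cdot\nabla\tilde b=0$ and
$|\zeta|=1$. Along a subsequence, the translates of $\rho_*$ converge locally
uniformly to the equilibrium density $\tilde\rho$ of $\tilde b$. By uniqueness,
$\zeta\cdot\nabla\tilde\rho=0$. Write $x=(x_\parallel,x_\perp)$ with respect to
$\zeta$, and take
\[
 \phi=L_1^{-1/2}L_2^{-1}\,\phi_1(x_\parallel/L_1)\,\phi_2(x_\perp/L_2)\,\zeta,
\]
where $\phi_1,\phi_2$ are test functions of unit $L^2$ norm. On fields parallel to
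$\zeta$, the symbol of $Q$ has size $|\xi_\parallel|/|\xi|$. Since $\tilde\rho$
depends only on $x_\perp$, dominated convergence gives
$\|Q(\tilde\rho\phi)\|_2\to0$ as $L_1\to\infty$ with $L_2$ fixed.

We choose $L_2$ large, then $L_1$ large, and then translate $\phi$ to a place
where $\rho_*$ is close to the corresponding translate of $\tilde\rho$. This
produces test fields $\psi_k$ with
\[
 \|\psi_k\|_2=1,\qquad
 \epsilon_k:=\|\nabla\psi_k\|_{H^1}+\|\psi_k\|_\infty+\|Q(\rho_*\psi_k)\|_2\to0 .
\]
Let $(\rho_k,u_k)$ be the solution with initial value $(\rho_*,\psi_k)$. It
satisfies \eqref{eq:uniform} uniformly in $k$. By \eqref{eq:u},
\begin{align*}
 \frac d{dt}\int\rho_*u_k\cdot\psi_k\dd x
 =&-\int Q(\rho_*\psi_k)\cdot(\nabla\Psi_k+E_k)\dd x
   -2\int\rho_kDu_k:\nabla(\psi_k/n_k)\dd x\\
  &-\int\rho_*\psi_k\cdot(u_k\cdot\nabla u_k)\dd x=O(\epsilon_k).
\end{align*}
Hence $\liminf_k\|u_k(t)\|_2\ge\inf\rho_*/\sup\rho_*$ for every $t$.
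\end{proof}

\section{Constant background on the whole space}\label{sec:constant}

Here $\rho_*=b$ and $G=0$. Since
$rE=-\ell^2\Div(E\otimes E-\frac12|E|^2I_3)$, system \eqref{eq:heat} becomes
\begin{equation}\label{eq:constant-system}
 \cU_t-\Delta\cU=\mathcal A\cU+(0,\Div\mathcal F,0),
\end{equation}
where
\begin{align*}
 \mathcal A\cU&=\bigl(-\Div m,\ -P'(b)\nabla r-bQE,\ \ell^{-2}Qm\bigr),\\
 \mathcal F&=-m\otimes m/\rho-\bigl(\Pi-P'(b)r\bigr)I_3
     +\ell^2\bigl(E\otimes E-\tfrac12|E|^2I_3\bigr).
\end{align*}
The symbol of $\mathcal A$ is skew-Hermitian for the form
$|\cU|_*^2=P'(b)|r|^2+|m|^2+b\ell^2|E|^2$. Constants in this section may depend on
the initial values.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
(i) Put $B=e^{t\Delta}E_0$, $\bar E=\cos(\omega t)B$ and
$\bar v=-\omega^{-1}\sin(\omega t)B$. The field $B$ is bounded and vanishes at
infinity, $\nabla B$ is bounded in $H^3$, and $B-E_0\in C_TH^2$. We have
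$(\partial_t-\Delta)\bar v=-\bar E$ and
$(\partial_t-\Delta)\bar E=\ell^{-2}b\bar v$. Thus
$\mathcal W=\cU-(0,b\bar v,\bar E)$ solves a heat system with right-hand side
\[
 \bigl(-\Div m,\ -\Div(m\otimes m/\rho)-\nabla\Pi-rE-b(E-\bar E),\
 \ell^{-2}Q(m-b\bar v)\bigr).
\]
This is a locally Lipschitz function of $\mathcal W$ from $H^2$ to $H^1$. When
$a$ and $\cU$ are bounded, its $H^1$ norm is at most
$C(1+\|\mathcal W\|_{H^2})$. The proof of Proposition~\ref{prop:local} therefore
gives a unique local solution in the stated class.
Proposition~\ref{prop:pointwise} holds for it without change. The argument of
Proposition~\ref{prop:global} then gives global existence once $\int\Lambda\dd t$
is bounded on bounded intervals.

To obtain this bound, let $y=v-\bar v$ and $z=E-\bar E$. Then
\[
 \cL y=-\nabla h(\rho)-z-(y+\bar v-2\nabla a)\cdot\nabla\bar v,\qquad
 z_t-\Delta z=\ell^{-2}Q(\rho y+r\bar v).
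\]
For $\mathcal H=\int(\frac12\rho|y|^2+H+\frac{\ell^2}2|z|^2)\dd x$ and
$\mathcal I=\frac12\int\rho|\nabla a|^2\dd x$ we find
\begin{gather*}
\begin{aligned}
 \mathcal H'&+\int\bigl(\rho|\nabla y|^2+\rho P'(\rho)|\nabla a|^2
      +\ell^2|\nabla z|^2\bigr)\dd x\\
 &=\int\Bigl(r\bar v\cdot z-\Pi\Div\bar v
   -\rho y\cdot\bigl((y+\bar v-2\nabla a)\cdot\nabla\bar v\bigr)\Bigr)\dd x,
\end{aligned}\\
 \mathcal I'+\int\rho|\nabla^2a|^2\dd x=\int\rho\nabla v:\nabla^2a\dd x .
\end{gather*}
We use $|\Pi|\le C(|r|+H)$, $\rho\le C(1+H)$ and
$\|r\|_2\le C(\|\nabla z\|_2+\|\nabla B\|_2)$. For
$\mathcal K=\mathcal H+\mathcal I/2$, Young's inequality gives
\begin{equation}\label{eq:relative}
 \mathcal K'+c\cD\le C\bigl(\|B\|_\infty^2+\|\nabla B\|_\infty\bigr)\mathcal K
 +C\|\nabla B\|_2^2 .
\end{equation}
Hence $\mathcal K$ and $\int\cD\dd t$ are bounded on bounded intervals. The last
paragraph of the proof of Lemma~\ref{lem:energy}, with $\mathcal K$ in place of
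$\cE$, bounds $\int\Lambda\dd t$.

(ii) If $r_0\in\dot H^{-1/2}$, then $\|\nabla B\|_2^2=o(t^{-1/2})$. Heat smoothing
and Agmon's inequality give $\|B\|_\infty^2+\|\nabla B\|_\infty=o(t^{-1})$. By
\eqref{eq:relative}, $(t^{-1/4}\mathcal K)'\le o(t^{-3/4})$ for large $t$. It
follows that $\mathcal K=o(t^{1/2})$ and $\int_T^{2T}\cD\dd t=o(T^{1/2})$. Choose
$t_1\in[T,2T]$ with $\cD(t_1)=o(T^{-1/2})$.

Let $X=\int|\nabla\cU|_*^2\dd x+\lambda\|\nabla^2r\|_2^2$ with $\lambda>0$ small,
so that $\|r\|_{H^2}^2\le CX$. When $\cD$ is small, \eqref{eq:hessian} shows that
$\rho$ is uniformly close to $b$ and that $\|r\|_{H^2}^2\le C\cD$. Since
$\|\nabla m\|_2\le C\|\nabla v\|_2+\|\nabla r\|_3\|v\|_6$, we get
$X(t_1)=o(T^{-1/2})$. While $X$ is small we have $|r|\le b/2$ and
\[
 \|\nabla\mathcal F\|_2\le C\|\cU\|_6\|\nabla\cU\|_3+C\|\cU\|_6^2\|\nabla r\|_6
 \le CX^{3/4}\|\nabla^2\cU\|_2^{1/2}+CX^{3/2}.
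\]
The energy estimate for the gradient of \eqref{eq:constant-system}, together with
$\frac d{dt}\|\nabla^2r\|_2^2\le\|\nabla^2m\|_2^2$, then gives $X'\le CX^3$.
Since $TX(t_1)^2\to0$, we have $X\le2X(t_1)$ on $[t_1,4T]$ for large $T$. Thus
$X(t)=o(t^{-1/2})$. Together with (i), this proves (ii).

(iii) Now \eqref{eq:uniform} holds, $\cE_v$ is comparable to $\|\cU\|_2^2$, and
$\|\mathcal F\|_1\le C\cE_v$. By \eqref{eq:Ev} and \eqref{eq:constant-system},
\[
 \cE_v'\le-c\|\nabla\cU\|_2^2,\qquad
 |\widehat\cU(\xi,t)|\le Ce^{-t|\xi|^2}|\widehat\cU_0(\xi)|
 +C|\xi|\int_0^t\cE_v\dd\tau .
\]
Splitting the frequencies at $|\xi|^2=N/(1+t)$, with $N$ large, gives
\[
 \bigl((1+t)^3\cE_v\bigr)'\le C(1+t)^2\Bigl[\|e^{t\Delta}\cU_0\|_2^2
 +(1+t)^{-5/2}\Bigl(\int_0^t\cE_v\dd\tau\Bigr)^2\Bigr].
\]
Since $\cE_v$ is bounded, the bracket tends to zero, and so does $\cE_v$.

Under the additional assumption we have $\|e^{t\Delta}\cU_0\|_2=O(t^{-\alpha})$,
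because $r_0=-\ell^2\Div E_0$ and $m_0=\rho_0u_0+\nabla r_0$. Successive
applications of the last inequality give the decay exponents
$\min\{2\alpha,1/2\}$, $\min\{2\alpha,3/2\}$ and $2\alpha$ for $\cE_v$. Finally,
\eqref{eq:Y2} transfers both the convergence and the rate from $\|\cU\|_2^2$ to
$Y_2$.
\end{proof}

\appendix
\section{Local existence and uniqueness}\label{app:local}

We adapt the construction of \cite[Appendix~A]{HZ} to the variable coefficients
in \eqref{eq:heat}.

\begin{proposition}\label{prop:local}
Under \eqref{eq:B} and \eqref{eq:data}, there is a positive strong solution on an
interval whose length depends only on $b,\gamma,\ell,c_0$ and a bound for
$\|\cU_0\|_{H^2}$. Positive strong solutions are determined by their initial
values and satisfy \eqref{eq:regularity}.
\end{proposition}
\begin{proof}
We use the algebra property of $H^2$ and the multiplier bounds stated after
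Proposition~\ref{prop:equilibrium}. They show that $\cN:H^2\to H^1$ is bounded and
Lipschitz on bounded subsets of $\{\rho_*+r\ge c_0/2\}$. Also
$\|e^{t\Delta}\|_{H^1\to H^2}\le Ct^{-1/2}$ for $t\le1$, and
$\|e^{t\Delta}r_0-r_0\|_\infty\le Ct^{1/4}\|r_0\|_{H^2}$. For small $T$, Duhamel's
formula is therefore a contraction on a small ball about $e^{t\Delta}\cU_0$ in
$C_TH^2$. The Lipschitz bound also gives uniqueness among solutions of
\eqref{eq:heat} in $C_TH^2$ with positive density.

The functions $\ell^2\Div E+r$ and $E-QE$ solve the homogeneous heat equation with
zero initial values, so they vanish. Since $\cN(\cU)\in C_TH^1$, the energy
estimate for the heat equation gives $\cU\in L^2_TH^3$. Then
$\Div(m+rG)\in L^2_TH^2$, and hence $r\in C_TH^3\cap L^2_TH^4$.

The remaining assertions in \eqref{eq:regularity} follow from the equations, from
$u=(m+rG-\nabla r)/\rho$ and from $\|\nabla E\|_{H^k}=\ell^{-2}\|r\|_{H^k}$. The
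computations leading to \eqref{eq:heat} are valid, and reversible, in the class of
Definition~\ref{def:solution}. This gives existence and uniqueness for
\eqref{eq:mass}--\eqref{eq:poisson}.
\end{proof}

\end{document}
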